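\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\ensuremath{\textnormal{\textsc{Opt}}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rt}{\mathcal{R}}
\newcommand{\cell}{\square}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tss}{T_{\textnormal{ss}}}

\title{Range-Clustering Queries by Greedy Quadtree Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Oh and Ahn on $(1+\eps)$-approximate
$k$-median and $k$-means clustering of the points in a query rectangle, where
$k$ and $\eps$ are part of the query. Our algorithm repeatedly splits the
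quadtree cell with the largest product of weight and (squared) side length, and
then subdivides every cell uniformly. It is deterministic and computes neither
approximate centers nor an estimate of the optimal cost. It also saves a factor
of $\log n$ in space and a term of $k^5\log^9 n$ in query time. The same method
gives their bound for $k$-center queries.
\end{abstract}

\section{Introduction}
A range-searching data structure stores a point set so that the points in a
query range can be listed or counted quickly. When the range holds many points,
a list is slow to produce and a count says little. A clustering of these points
is a more useful summary, provided that it can be found without reading them all.

This paper is about such \emph{range-clustering queries}. The input is a set $P$
of $n$ points in $\R^d$, for a constant $d\ge 2$. A query specifies an
axis-parallel rectangle $Q$, an integer $k$ with $1\le k\le n$, and a value
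$\eps>0$. It asks for at most $k$ centers whose $k$-median, $k$-means or
$k$-center cost on $P\cap Q$ is within a factor of $1+\eps$ of the optimum.

The known solutions compress $P\cap Q$ into a small weighted set, called a
coreset, and pass it to an ordinary, or \emph{single-shot}, approximation
algorithm. We write $\Tss(m)=\Omega(m)$ for the running time of that algorithm on
$m$ weighted points. As in~\cite{OA}, this notation suppresses constant factors
in $m$ and in $\eps$.

\subsection{Previous Work}
Har-Peled and Mazumdar~\cite{HM} obtained $k$-median and $k$-means coresets of
size $O(k\log n/\eps^d)$ by snapping the points to exponential grids around
approximate centers. Frahling and Sohler~\cite{FS} avoided the centers in a
streaming setting. They subdivide the cells of nested grids whose weight exceeds
a threshold that depends on the side length and on a guess of the optimal cost.

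For range queries, Nekrich and Smid~\cite{NS} combined coresets with range trees,
at an accuracy chosen during preprocessing. Abrahamsen et al.~\cite{ABBMM} let
the query choose the accuracy for the $k$-center problem and its relatives. They
split the largest cell of a compressed quadtree $O(k)$ times and then refine the
resulting cells. The class of cost functions they handle does not include
$k$-median or $k$-means.

Oh and Ahn~\cite{OA} settled these two cases. Their main theorem gives a data
structure of size $O(n\log^d n)$ with query time
\[
  O\bigl(k^5\log^9 n+k\log^d n/\eps+\Tss(k\log n/\eps^d)\bigr).
\]
Their query algorithm assembles a coarse coreset from precomputed ones, shrinks
it, and runs local search to get approximate centers. It then estimates a radius
by an implicit binary search, builds exponential grids around the centers,
removes the overlaps between the grids, and counts the points in each cell with
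partially persistent range trees. We know of no other proof of this theorem.
Trees that are expanded on demand with the help of counting queries have since
been used to cluster the result of a database join~\cite{ES}, by a randomized
method.

\subsection{Our Results}
We prove the following.
\begin{itemize}
\item With $O(n\log^{d-1}n)$ space, a $k$-median or $k$-means query can be
  answered in time
  \[
    O\bigl(k\log^d n/\eps+\Tss(k\log n/\eps^d)\bigr).
  \]
  This is Theorem~\ref{thm:main}, and it implies the main theorem of~\cite{OA}.
\item With the same amount of space, a $k$-center query can be answered in time
  \[
    O\bigl(k\log^{d-1}n+k\log n/\eps^{d-1}+\Tss(k/\eps^d)\bigr).
  \]
  This is Theorem~\ref{thm:center}, and it matches the bound of~\cite{OA}.
\end{itemize}
We do not revisit the separate result of~\cite{OA} on diameter and radius
queries. The only outside results we use are textbook ones on range trees, range
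minima and lowest common ancestors.

Two observations make the proof short. The first is that the algorithm of
Abrahamsen et al.\ works for $k$-median and $k$-means once its priority is
changed. Instead of the largest cell, we split the cell with the largest product
of weight and side length, where the side length is squared for $k$-means. After
$O(k\log n)$ splits, these products add up to at most a constant times the
optimal cost. This one loop replaces all the steps of~\cite{OA} that precede the
final subdivision and counting. The second observation is that a quadtree cell is
an interval in the depth-first order of the points. Using the position in this
order as an extra coordinate lets static range trees replace persistent ones.

Several ingredients are borrowed. Greedy refinement of dyadic cubes goes back to
Birman and Solomyak~\cite{BS}, and Cap\'o et al.~\cite{CPL} use weight times
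diameter to choose the blocks to split in a $k$-means heuristic. The snapping
argument is from~\cite{HM}, and our analysis separates the cells near the optimal
centers from the others as in~\cite{HM,FS}. The trade-off in
Lemma~\ref{lem:subdivide}, between the number of cells that the boundary of $Q$
crosses in $j$ directions and the cost of handling one of them, is due to Oh and
Ahn~\cite{OA}.

\section{Preliminaries}
We work in the real RAM model. Logarithms are to base $2$, and hidden constants
depend only on $d$. A \emph{square} is an axis-parallel hypercube, and a
\emph{rectangle} is an axis-parallel box. We assume that $n\ge2$, that
$\eps\le1$, and, after translating and scaling, that $P\subset[0,1)^d$. We write
$Q=\prod_{i=1}^d[a_i,b_i]$ and $P_Q=P\cap Q$. One counting query tells whether
$P_Q$ is empty, so we assume that it is not.

\subsection{Clusterings}
Let $\phi(p,C)$ be the Euclidean distance from a point $p$ to the nearest point
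of a set $C$. For a finite multiset $X$, define
\[
  \Phi_z(X,C)=\sum_{p\in X}\phi(p,C)^z \quad (z=1,2),
  \qquad
  \Phi_\infty(X,C)=\max_{p\in X}\phi(p,C).
\]
The functions $\Phi_1$, $\Phi_2$ and $\Phi_\infty$ are the $k$-median, $k$-means
and $k$-center costs. We store a multiset as a weighted set, and its \emph{size}
is its number of distinct points. For the cost $\Phi$ under discussion, $\opt$
denotes the minimum of $\Phi(P_Q,C)$ over all sets $C\subset\R^d$ of at most $k$
centers.

\subsection{Coresets for Clustering}\label{sec:coreset}
A weighted set $S\subset\R^d$ is a \emph{$(k,\eps)$-coreset} of $P_Q$ if
$|\Phi(S,C)-\Phi(P_Q,C)|\le\eps\,\Phi(P_Q,C)$ for every set $C$ of at most $k$
centers. A $(1+\eps/5)$-approximate clustering of a $(k,\eps/5)$-coreset is a
$(1+\eps)$-approximate clustering of $P_Q$, because
$(1+\eps/5)^2/(1-\eps/5)\le1+\eps$. It is therefore enough to compute coresets,
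and we get them by moving points.

\begin{lemma}\label{lem:move}
  Let $S$ be the multiset obtained by moving each $p\in P_Q$ to a point $p'$. For
  $z\in\{1,2\}$, it is a $(k,\eps)$-coreset under $\Phi_z$ if
  $\sum_p\|p-p'\|^z\le(\eps/3)^z\,\opt$. It is a $(k,\eps)$-coreset under
  $\Phi_\infty$ if $\max_p\|p-p'\|\le\eps\,\opt$.
\end{lemma}
\begin{proof}
  For any set $C$ of at most $k$ centers, we have
  $|\phi(p,C)-\phi(p',C)|\le\|p-p'\|$ and $\opt\le\Phi(P_Q,C)$. This proves the
  claim for $\Phi_\infty$. For $z\in\{1,2\}$, the triangle inequality for the
  $\ell_z$-norm gives
  \[
    \bigl|\Phi_z(S,C)^{1/z}-\Phi_z(P_Q,C)^{1/z}\bigr|
    \le\Bigl(\sum_p\|p-p'\|^z\Bigr)^{1/z}
    \le\frac{\eps}{3}\,\Phi_z(P_Q,C)^{1/z},
  \]
  and both $(1-\eps/3)^z$ and $(1+\eps/3)^z$ lie in $[1-\eps,1+\eps]$.
\end{proof}

\section{Data Structures for Range-Clustering Queries}\label{sec:DS}
We store one compressed quadtree and a constant number of range trees.

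\subsection{Compressed Quadtree}
A \emph{power of two} is a number $2^t$ with $t\in\mathbb{Z}$. A \emph{standard
square} is a set $s\cdot(x+[0,1)^d)$, where the side $s$ is a power of two and
$x\in\mathbb{Z}^d$. Any two standard squares are nested or disjoint, and a closed
ball of radius $s$ meets at most $3^d$ standard squares of side $s$.

For $X\subseteq P$ with $|X|\ge2$, let $\cell(X)$ be the smallest standard square
containing $X$. For a single point, let $\cell(X)=X$, regarded as a square of
side $0$. The \emph{compressed quadtree} $\T(X)$ has root $\cell(X)$; see
also~\cite{HP}. If $|X|\ge2$, we divide $\cell(X)$ into its $2^d$ standard
\emph{quadrants} of half the side, and attach $\T(X\cap q)$ to the root for each
quadrant $q$ that meets $X$. We identify a node $v$ with its square and write
$\ell(v)$ for its side.

The leaves of $\T(X)$ are the points of $X$, and the subtree at $v$ is
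$\T(X\cap v)$. Every internal node has between $2$ and $2^d$ children, so the
tree has $O(|X|)$ nodes. Moreover,
\begin{equation}\label{eq:lca}
  \text{the lowest common ancestor of a nonempty set $Y$ of leaves is $\cell(Y)$.}
\end{equation}
Indeed, this ancestor contains $Y$, and if $|Y|\ge2$ then $Y$ meets two of its
quadrants. In particular, every node of $\T(P_Q)$ is also a node of $\T(P)$.

For a power of two $s$, the \emph{$s$-cut} of $\T(X)$ is the set of the highest
nodes of side at most $s$. These nodes are disjoint and cover $X$.

\begin{lemma}\label{lem:cut}
  The nodes of the $s$-cut lie in distinct standard squares of side $s$. The
  number of nodes of side larger than $s$ is less than the size of the $s$-cut.
\end{lemma}
\begin{proof}
  If two nodes of the cut lay in one standard square of side $s$, then
  by~\eqref{eq:lca} their lowest common ancestor would lie in it too, and they
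  would not be highest. The nodes of side larger than $s$ are the internal nodes
  of a tree whose leaves form the cut, and each has at least two children.
\end{proof}

\subsection{Data Structure for Range-Counting Queries}
We use range trees in the following standard form.

\begin{fact}[\cite{CGbook,GBT}]\label{fact:range}
  Let $t\ge2$ be a constant. A set of $n$ points in $\R^t$, each carrying a real
  value, can be stored in $O(n\log^{t-1}n)$ space so that the number of points in
  a query rectangle, and the smallest and largest of their values, can be found
  in $O(\log^{t-1}n)$ time. Each side of the rectangle may be open or closed.
\end{fact}

This is the layered range tree, which returns the points in a rectangle as
$O(\log^{t-1}n)$ disjoint subarrays, with a range-minimum and a range-maximum
structure on each array. Range minima and lowest common ancestors both take
linear space and constant query time~\cite{BF}.

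Number the leaves of $\T(P)$ in depth-first order, and let $\rank(p)$ be the
number of $p$. The ranks of the points in a node form an interval. Our data
structure has three parts.
\begin{itemize}
\item The tree $\T(P)$, prepared for lowest common ancestor queries. Each node
  stores its square and its rank interval.
\item A range tree $\rt$ on $P$, in which the value of a point is its rank.
\item For each $J\subset\{1,\dots,d\}$ with $1\le|J|\le d-1$, a range tree
  $\rt_J$ on the points $\bigl((p_i)_{i\in J},\rank(p)\bigr)\in\R^{|J|+1}$ with
  $p\in P$.
\end{itemize}
Each range tree has dimension at most $d$, so the total size is
$O(n\log^{d-1}n)$. Given $Q$, we define the \emph{weight} of a node $v$ to be
$w(v)=|P_Q\cap v|$. The structure supports two operations. The first lets us walk
down $\T(P_Q)$ without building it.

\begin{lemma}\label{lem:children}
  The root of $\T(P_Q)$, or the children of a given node of $\T(P_Q)$, can be
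  located in $\T(P)$ in $O(\log^{d-1}n)$ time, together with their weights.
\end{lemma}
\begin{proof}
  The nodes we want are $\cell(P_Q\cap q)$, where $q$ is $[0,1)^d$ or a quadrant
  of the given node that meets $P_Q$. Querying $\rt$ with $Q\cap q$ gives
  $|P_Q\cap q|$ and the first and last points of $P_Q\cap q$ in depth-first
  order. The lowest common ancestor of these two leaves in $\T(P)$ is that of all
  of $P_Q\cap q$, which is $\cell(P_Q\cap q)$ by~\eqref{eq:lca}.
\end{proof}

The second operation subdivides a node uniformly.

\begin{lemma}\label{lem:subdivide}
  Given a node $u$ of $\T(P)$ and a power of two $\delta\le1$, we can compute at
  most $\delta^{-d}$ disjoint nodes $v\subseteq u$ of side at most
  $\delta\,\ell(u)$ that cover $P_Q\cap u$, together with their weights, in
  $O(\delta^{-d}+\delta^{-1}\log^{d-1}n)$ time.
\end{lemma}
\begin{proof}
  If $u$ is a leaf, return $u$. Otherwise, walk down from $u$ to the
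  $\delta\ell(u)$-cut of $\T(P\cap u)$, and discard the nodes disjoint from $Q$.
  The square $u$ consists of $\delta^{-d}$ standard squares of side
  $\delta\ell(u)$. By Lemma~\ref{lem:cut}, each of these contains at most one
  node of the cut, and the walk takes $O(\delta^{-d})$ time.

  For a remaining node $v$, let $J$ be the set of indices $i$ such that the
  projection of $v$ onto the $i$th axis contains $a_i$ or $b_i$, and let $j=|J|$.
  At most $2^j\delta^{j-d}$ nodes have this set $J$, since the enclosing square
  of side $\delta\ell(u)$ has at most two possible positions along each axis in
  $J$.

  For $i\notin J$, the projection of $v$ meets $[a_i,b_i]$ but contains neither
  endpoint, so it lies in $[a_i,b_i]$. Hence, for $p\in P$,
  \begin{equation}\label{eq:test}
    p\in Q\cap v \iff \text{$\rank(p)$ is in the rank interval of $v$, and
    $p_i\in[a_i,b_i]$ for all $i\in J$.}
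  \end{equation}
  If $j=0$, then $w(v)$ is the number of ranks in the interval. If
  $1\le j\le d-1$, one query to $\rt_J$ gives $w(v)$ in $O(\log^j n)$ time. If
  $j=d$, we query $\rt$ with $Q\cap v$ in $O(\log^{d-1}n)$ time. The total time
  is
  \[
    O\Bigl(\sum_{j=0}^{d-1}\delta^{j-d}\log^j n+\log^{d-1}n\Bigr)
    =O(\delta^{-d}+\delta^{-1}\log^{d-1}n),
  \]
  because the largest term of a geometric progression is its first or its last.
\end{proof}

\section{\texorpdfstring{$k$}{k}-Median and \texorpdfstring{$k$}{k}-Means
  Range-Clustering Queries}\label{sec:median}
We treat both problems at once, with $z=1$ for $k$-median and $z=2$ for
$k$-means. Define the \emph{score} of a node $v$ and the integer $N$ by
\[
  \mu(v)=w(v)\,\ell(v)^z,\qquad N=3^dk\,(\lceil\log n\rceil+1).
\]
Leaves have score $0$, and the score of a child is at most that of its parent.

\subsection{Query Algorithm}
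\begin{enumerate}
\item \textbf{Split.} Let $\F$ consist of the root of $\T(P_Q)$. Repeat $2N$
  times: replace a node of largest score in $\F$ by its children in $\T(P_Q)$.
  Stop early if $\F$ contains only leaves.
\item \textbf{Subdivide.} Let $\delta$ be the largest power of two not exceeding
  $\eps/(60\cdot2^d\sqrt d)$. Apply Lemma~\ref{lem:subdivide} to every $u\in\F$.
  For each resulting node $v$ with $w(v)>0$, put the lowest corner of $v$ into
  $S$ with weight $w(v)$.
\end{enumerate}
At all times, the nodes of $\F$ are disjoint and cover $P_Q$. Each split adds at
most $2^d-1$ to $|\F|$, so $|\F|\le2^{d+1}N$.

\subsection{Analysis of the Splitting}
We first show that, apart from $N$ exceptions, the nodes of the \emph{whole} tree
have a small total score. The optimal centers are used only in this proof.

\begin{lemma}\label{lem:mark}
  We can mark at most $N$ nodes of $\T(P_Q)$ so that the scores of all unmarked
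  nodes add up to at most $10\,\opt$.
\end{lemma}
\begin{proof}
  Let $C$ be an optimal set of centers and let $r=\max_{p\in P_Q}\phi(p,C)$. If
  $r=0$, the tree has at most $k$ leaves, and we mark all its internal nodes.
  Otherwise, let $\rho$ be the power of two with $r\le\rho<2r$. Since
  $r^z\le\opt$, we have $\rho^z\le4\,\opt$. Mark a node $v$ if
  \begin{enumerate}
  \item[(a)] $\ell(v)>\rho$, or
  \item[(b)] $\rho/n<\ell(v)\le\rho$ and $v$ contains a point within distance
    $\ell(v)$ of $C$.
  \end{enumerate}
  The balls of radius $\rho$ around the centers cover $P_Q$, so $P_Q$ meets at
  most $3^dk$ standard squares of side $\rho$. By Lemma~\ref{lem:cut}, fewer than
  $3^dk$ nodes satisfy~(a). In~(b) there are $\lceil\log n\rceil$ possible sides,
  and at most $3^dk$ nodes of each side. Thus at most $N$ nodes are marked.

  Fix $p\in P_Q$. Every unmarked node containing $p$ has side at most
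  $\max\{\phi(p,C),\rho/n\}$. The nonzero sides of these nodes are distinct
  powers of two, so their $z$th powers add up to at most
  $2\phi(p,C)^z+2(\rho/n)^z$. Summing over the at most $n$ points of $P_Q$, we
  get
  \[
    \sum_{v\text{ unmarked}}\mu(v)
    =\sum_{p\in P_Q}\ \sum_{\substack{v\text{ unmarked}\\ p\in v}}\ell(v)^z
    \le2\,\opt+2\rho^z\le10\,\opt. \qedhere
  \]
\end{proof}

The algorithm does not know which nodes are marked, but it can spend at most half
of its $2N$ splits on them.

\begin{lemma}\label{lem:greedy}
  At the end of Step~1, $\sum_{u\in\F}\mu(u)\le20\cdot2^d\,\opt$.
\end{lemma}
\begin{proof}
  If the loop stops early, the sum is $0$. Otherwise it splits $2N$ distinct
  nodes, at least $N$ of which are unmarked. By Lemma~\ref{lem:mark}, one of
  these has score at most $10\,\opt/N$. This was the largest score in $\F$ when
  the node was split, and the largest score in $\F$ never increases. So each of
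  the at most $2^{d+1}N$ final nodes has score at most $10\,\opt/N$.
\end{proof}

\subsection{The Coreset}
\begin{lemma}\label{lem:coreset}
  The set $S$ is a $(k,\eps)$-coreset of $P_Q$ of size $O(k\log n/\eps^d)$, and
  it is computed in $O(k\log^d n/\eps+k\log n/\eps^d)$ time.
\end{lemma}
\begin{proof}
  For each $u\in\F$, Step~2 moves every point $p\in P_Q\cap u$ to a point $p'$ at
  distance at most $\sqrt d\,\delta\,\ell(u)$. By Lemma~\ref{lem:greedy} and the
  choice of $\delta$,
  \[
    \sum_{p\in P_Q}\|p-p'\|^z
    \le(\sqrt d\,\delta)^z\sum_{u\in\F}\mu(u)
    \le\Bigl(\frac{\eps}{60\cdot2^d}\Bigr)^z\cdot20\cdot2^d\,\opt
    \le(\eps/3)^z\,\opt.
  \]
  Hence $S$ is a coreset by Lemma~\ref{lem:move}. Its size is at most
  $|\F|\,\delta^{-d}=O(k\log n/\eps^d)$.

  We keep $\F$ in a binary heap. By Lemma~\ref{lem:children}, a split then takes
  $O(\log^{d-1}n+\log N)=O(\log^{d-1}n)$ time, so Step~1 takes $O(k\log^d n)$
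  time. Step~2 makes $O(k\log n)$ calls to Lemma~\ref{lem:subdivide}, each taking
  $O(1/\eps^d+\log^{d-1}n/\eps)$ time.
\end{proof}

Running the single-shot algorithm on the coreset, with $\eps/5$ in place of
$\eps$ as in Section~\ref{sec:coreset}, gives our main result.

\begin{theorem}\label{thm:main}
  For every constant $d\ge2$, a set $P$ of $n$ points in $\R^d$ can be stored in
  $O(n\log^{d-1}n)$ space so that the following holds. Given a rectangle $Q$, an
  integer $k$ with $1\le k\le n$, and a value $\eps>0$, a $(1+\eps)$-approximate
  $k$-median or $k$-means clustering of $P\cap Q$ can be computed in
  $O\bigl(k\log^d n/\eps+\Tss(k\log n/\eps^d)\bigr)$ time.
\end{theorem}

\section{\texorpdfstring{$k$}{k}-Center Range-Clustering Queries}
In this section the cost is $\Phi_\infty$. The algorithm is essentially that of
Abrahamsen et al.~\cite{ABBMM}. To reach the query time of~\cite{OA}, we use the
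fact that Step~2 now needs to know only which weights are nonzero.

\subparagraph{Data Structure.}
We extend the structure of Section~\ref{sec:DS} by the usual reduction of a
two-sided constraint to two one-sided ones. For each $J$ with
$2\le j=|J|\le d-1$, fix an index $h\in J$ and build a balanced binary tree whose
leaves are the points of $P$ sorted by their $h$th coordinate. At each node,
apply Fact~\ref{fact:range} to the points $p$ below it, represented as
$\bigl((p_i)_{i\in J\setminus\{h\}},\rank(p)\bigr)\in\R^j$ with value $p_h$. This
takes $O(n\log^j n)=O(n\log^{d-1}n)$ space.

\begin{lemma}\label{lem:empty}
  If we only have to decide which weights are nonzero, the time in
  Lemma~\ref{lem:subdivide} becomes
  $O(\delta^{-d}+\delta^{1-d}\log n+\log^{d-1}n)$.
\end{lemma}
\begin{proof}
  We handle the nodes with $j\in\{0,1,d\}$ as before. For the others, we must
  decide whether some point satisfies~\eqref{eq:test}. In the binary tree for
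  $J$, find the first and last leaves with $p_h\in[a_h,b_h]$. If there is at most
  one such leaf, the test is immediate. Otherwise, all such leaves are below the
  lowest common ancestor of these two. The values below its left child are at
  most $b_h$, and those below its right child are at least $a_h$. Query both
  children with the other $j$ conditions of~\eqref{eq:test}. The answer is yes
  exactly when the left query finds a maximum of at least $a_h$ or the right
  query finds a minimum of at most $b_h$. This takes $O(\log^{j-1}n)$ time. The
  total is
  $O(\delta^{-d}+\delta^{1-d}\log n+\sum_{j=2}^d\delta^{j-d}\log^{j-1}n)$, and
  the end terms of the sum are $\delta^{2-d}\log n$ and $\log^{d-1}n$.
\end{proof}

\subparagraph{Query Algorithm.}
Run Step~1 for $3^dk$ rounds with score $\ell(v)$. This takes $O(k\log^{d-1}n)$
time and leaves $O(k)$ nodes in $\F$. By the count for~(a) in the proof of
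Lemma~\ref{lem:mark}, now with $r=\opt$, fewer than $3^dk$ nodes of $\T(P_Q)$
have side larger than $2\,\opt$. (If $\opt=0$, the tree has fewer than $k$
internal nodes.) These nodes are split before any others, so every node left in
$\F$ has side at most $2\,\opt$.

Now run Step~2 using Lemma~\ref{lem:empty}, with the largest power of two
$\delta\le\eps/(2\sqrt d)$, and ignore the weights in $S$. Every point moves by
at most $2\sqrt d\,\delta\,\opt\le\eps\,\opt$. By Lemma~\ref{lem:move}, the set
$S$ is a $(k,\eps)$-coreset, and its size is $O(k/\eps^d)$. This proves the
following theorem.

\begin{theorem}\label{thm:center}
  For every constant $d\ge2$, a set $P$ of $n$ points in $\R^d$ can be stored in
  $O(n\log^{d-1}n)$ space so that the following holds. Given a rectangle $Q$, an
  integer $k$ with $1\le k\le n$, and a value $\eps>0$, a $(1+\eps)$-approximate
  $k$-center clustering of $P\cap Q$ can be computed in
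  $O\bigl(k\log^{d-1}n+k\log n/\eps^{d-1}+\Tss(k/\eps^d)\bigr)$ time.
\end{theorem}

\end{document}
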